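\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{The dynamical barrier between two crowded molecular species: existence, profile and growth law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mixing of two dense drops is studied using the cross-diffusion equations which result from giving space a finite carrying capacity. The evidence that these equations produce a dynamical barrier between the drops has so far been a numerical fit. We prove that a barrier forms if and only if vacancies are scarce within a diffusion length of the point of contact, and we determine its structure. The concentration profile is asymptotically an error function, whose width is found in closed form with no adjustable parameters. The width grows as $t^{1/4}$, $t^{1/2}$ or $t^{3/4}$, according to whether the vacancies are supplied by the gap between the drops, by their interior, or by their curvature. The results hold for arbitrary diffusion constants, in any dimension, and for every weak solution of the equations.
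\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

When two miscible substances are brought into contact, thermal motion gradually blurs the boundary between them. In the classical description each concentration obeys Fick's equation, $\partial_t\phi=D\nabla^2\phi$, regardless of the presence of the other. An initial step then relaxes to the profile
\begin{equation}
\phi=\frac12\erfc\Big(\frac{x}{\sqrt2\,w}\Big),
\label{fick}
\end{equation}
with $w^2=2Dt$. The mixing layer is as wide as the diffusion length, and there is nothing that could be called a barrier.

This picture has to be revised when the molecules compete for space. Fanelli and McKane~\cite{FM} derived modified equations from a microscopic model in which a molecule can only move into a vacancy. Fanelli {\it et al.}~\cite{Fanelli} then observed that two ink drops spreading in water remain separated by a sharp interface after they meet. They fitted the diameters of the drops to numerical solutions of the modified equations, with two adjustable densities, and concluded that the model captures this dynamical barrier. Such a fit does not tell us when the equations produce a barrier, how thick it is, or how long it lasts. Moreover, as we will see, the fitted densities are incompatible with the carrying capacity.

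The same equations have been studied at length by mathematicians. Weak solutions exist for all times~\cite{BDPS,Jungel} and are unique if the diffusion constants are equal~\cite{ZJ}. For this and related models there are results on relaxation to equilibrium and on weak--strong uniqueness~\cite{ZJ,CJLL,HB,GHJ}. These works do not describe the interface between two drops. Exactly segregated solutions are known in a different class of models, where the species are driven by a common pressure~\cite{BGHP,SS}.

The closest earlier analysis comes from the theory of alloys. Toroczkai {\it et al.}~\cite{TKSZ} and Schmittmann {\it et al.}~\cite{SZT} considered the equations with equal diffusion constants, for a flat interface carrying a few vacancies. They noted that the vacancies relax much faster than the composition. Replacing the vacancy density by its final uniform value, they found an error-function profile with $w\propto t^{1/2}$. This describes the stage after the vacancies have spread throughout the container. The earlier stage has been analyzed for a single vacancy on a lattice~\cite{BH,ZT}, and the exponent $1/4$ is known for the motion of a tracer in a strip~\cite{BH}. That non-equilibrium vacancies alter the interdiffusion of species with unequal mobilities goes back to Nazarov and Gurov~\cite{NG}.

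This paper solves the two-drop problem in the barrier regime, without any closure approximation. We will show that the profile retains the form (\ref{fick}), with $w$ given by the explicit law (\ref{law}), and that outside this regime there is no barrier. The main difficulty is that, for unequal diffusion constants, the vacancies obey no closed equation. They are coupled to a composition which is almost discontinuous, in a region where the equations degenerate.

The plan of the paper is the following. Section~\ref{s:model} recalls the model and defines the limit of interest, and Sec.~\ref{s:tools} develops the estimates that we need. In Sec.~\ref{s:vac} we determine the motion of the vacancies, which is used in Sec.~\ref{s:two} to obtain the structure of the barrier. The converse is proved in Sec.~\ref{s:no}, and Sec.~\ref{s:concl} contains our conclusions.

\section{The model}
\label{s:model}

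In the model of Ref.~\cite{FM}, space is divided into cells which hold at most $N$ molecules. A molecule of species $a=1,2$ hops to a neighboring cell at a rate proportional to the number of vacancies there. For large $N$ and small cells the concentrations $\phi=(\phi_1,\phi_2)$ satisfy
\begin{equation}
\partial_t\phi_a=\nabla\cdot\bF_a,\qquad
\bF_a=D_a\,(v\nabla\phi_a-\phi_a\nabla v),\qquad v=1-\phi_1-\phi_2 .
\label{pde}
\end{equation}
These are the equations tested in Ref.~\cite{Fanelli}, and they are our starting point. We work in $d\ge1$ dimensions and label the species so that $D_1\ge D_2>0$. The physical states form the triangle $\mathcal T=\{\phi_1,\phi_2,v\ge0\}$. In matrix form $\bF=A\nabla\phi$, where
\begin{equation}
A=\begin{pmatrix}D_1(1-\phi_2)&D_1\phi_1\\ D_2\phi_2&D_2(1-\phi_1)\end{pmatrix},
\qquad \det A=D_1D_2v .
\label{matrix}
\end{equation}

The restriction to $\mathcal T$ is essential, since for $v<0$ one eigenvalue of $A$ is negative and the corresponding mode diffuses backwards. The fit of Ref.~\cite{Fanelli} starts from two separate discs in a square box, and gives mean densities $0.3406$ and $0.2126$ over the box. If $\phi_a\le1$, the radii of the discs must be at least $0.329$ and $0.260$ times the side. However, the radii of two disjoint discs in a unit square add up to at most $2-\sqrt2<0.586$. Taken at face value, the fitted initial state therefore lies outside $\mathcal T$, and it does not settle whether physical solutions have a barrier.

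Since drops are discontinuous initial data, we use weak solutions. By this we mean functions $\phi$ with values in $\mathcal T$, weakly continuous in time up to $t=0$, with two properties. First, $v$ and $v\phi_a$ belong to $L^2_tH^1_\loc$. Second, Eq.~(\ref{pde}) holds in distributions with $\bF_a=D_a[\nabla(v\phi_a)-2\phi_a\nabla v]$. In a bounded Lipschitz container with impermeable walls, such a solution exists for all times and for any measurable initial state in $\mathcal T$~\cite{BDPS,Jungel}. The solutions constructed there have $\sqrt v,\sqrt v\phi_a\in L^2_tH^1$, which is more than we require. We will use neither uniqueness nor the boundary condition.

Let us write $\bx=(x,\by)$, with $x$ along the line joining the centers of the drops. Drop $a$ is a ball of radius $R_a$, filled with species $a$ at concentration $1-\delta_a$, and the rest of space is empty. Drop 1 lies to the left of drop 2, and their nearest points are $(\mp g/2,\mathbf 0)$. Infinite radii are allowed, and for $d=1$ the drops are half-lines. Near the axis the thickness of the gap is, to leading order,
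\begin{equation}
h(\by)=g+\frac{|\by|^2}{2}\Big(\frac1{R_1}+\frac1{R_2}\Big),\qquad
\kappa\equiv\nabla^2h=(d-1)\Big(\frac1{R_1}+\frac1{R_2}\Big).
\end{equation}
If the drops are observed for a time $t_{\rm obs}$, the relevant length is $\ell=\sqrt{D_1t_{\rm obs}}$. The amount of vacant space within this distance of the origin is measured by
\begin{equation}
\epsilon=\frac g\ell+\delta_1+\delta_2+\kappa\ell .
\label{eps}
\end{equation}
From now on $\ell$ and $t_{\rm obs}$ are the units of length and time, and $D_2/D_1$ is fixed.

The analysis does not depend on this particular geometry. Let $B_\rho(\bx_0)$ be the ball of radius $\rho$ about $\bx_0$, with $B_\rho=B_\rho(\mathbf0)$, and let $\Theta$ be the indicator function of $\{x<0\}$. We consider any sequence of weak solutions on $B_\Lambda\times(0,1)$, with $\epsilon\to0$ and $\Lambda=\ln(1/\epsilon)$, whose initial data satisfy
\begin{subequations}
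\label{hyp}
\begin{gather}
\int_{B_1(\bx_0)\cap B_\Lambda}v(\bx,0)\,d\bx\le C\epsilon\,e^{|\bx_0|}\quad\text{for all }\bx_0,\label{h1}\\
v(\cdot,0)/\epsilon\to\sigma\ne0\quad\text{locally, in the weak sense of measures},\label{h2}\\
[\phi_1(\cdot,0)-\Theta]/\sqrt\epsilon\to0\quad\text{in }L^1_\loc .\label{h3}
\end{gather}
\end{subequations}
Thus the species are initially segregated, and the vacancies may be distributed according to any measure $\sigma$ of at most exponential growth. We check in Sec.~\ref{s:two} that the two drops meet these conditions. Throughout, $K$ is a compact set in space. Constants $C$ may depend on $d$, the $D_a$, the bound in (\ref{h1}) and any fixed sets or cutoffs, but not otherwise on the solution or on $\epsilon$.

\section{The analytical apparatus}
\label{s:tools}

In this section we derive estimates which hold for every weak solution. The natural variables are the trace $s$ and the determinant $P$ of the matrix (\ref{matrix}). Since $s=D_1\phi_1+D_2\phi_2+(D_1+D_2)v$ and $P=D_1D_2v$, Eq.~(\ref{pde}) gives
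\begin{equation}
\partial_ts=\nabla^2P,\qquad \partial_tP=\nabla\cdot(s\nabla P-P\nabla s).
\label{sP}
\end{equation}
The characteristic polynomial of $A$ is an affine function of $\phi$:
\begin{equation}
Q_z=z^2-sz+P=(D_1-z)(D_2-z)-D_2\phi_1(D_1-z)-D_1\phi_2(D_2-z).
\label{Q}
\end{equation}
Its roots $\mu$ and $\nu$ satisfy $0\le\mu\le D_2\le\nu\le D_1$. For $D_1>D_2$ this follows from the signs of $Q_z$ at $z=0,D_2,D_1$, and for $D_1=D_2$ the roots are $D_1v$ and $D_1$. As $\mu\nu=P$, we have $D_2v\le\mu\le D_1v$, so that $\mu$ measures the density of vacancies. The roots are smooth in $\phi$ except possibly at $\phi_*=(0,1-D_2/D_1)$, where they coincide and where $v>0$.

For a weak solution we define $\nabla\phi_a=[\nabla(v\phi_a)-\phi_a\nabla v]/v$ where $v>0$, and $\nabla\phi_a=0$ elsewhere. The usual chain rule then holds for any function $v\Psi(\phi)$, with $\Psi$ Lipschitz on $\mathcal T$ and $C^1$ away from $\phi_*$. Indeed, such a function is Lipschitz in $(v\phi_1,v\phi_2,v)$, and all the gradients involved vanish almost everywhere on $\{v=0\}$ and on $\{\phi=\phi_*\}$. The nonlinear functions which we differentiate in the sense of distributions below are all of this type.

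Differentiating the relation $Q_\mu=0$, we find
\begin{equation}
\bX\equiv\nabla P-\mu\nabla s=(\nu-\mu)\nabla\mu
=-D_2(D_1-\mu)\nabla\phi_1-D_1(D_2-\mu)\nabla\phi_2 .
\label{X}
\end{equation}
This field is locally square integrable, because $\mu\le D_1v$. For $\mu<D_2$, put $e_1=\phi_1/(D_2-\mu)$ and $e_2=\phi_2/(D_1-\mu)$. The relation $Q_\mu=0$ becomes $D_2e_1+D_1e_2=1$, and substitution in Eq.~(\ref{matrix}) shows that $\bF_a=\mu\nabla\phi_a-e_a\bX$. By continuity, on the whole of $\mathcal T$,
\begin{equation}
|\bF_a-\mu\nabla\phi_a|\le|\bX|/D_2,\qquad \phi_1\le1-\mu/D_2\le(\nu-\mu)/D_2 .
\label{flux}
\end{equation}
In particular $|\phi_1\nabla\mu|\le|\bX|/D_2$. Since also $s\nabla P-P\nabla s=\nu^2\nabla\mu+\mu^2\nabla\nu$, the equations of motion take the form
\begin{align}
\partial_t\phi_1&=\nabla^2(\mu\phi_1)+\nabla\cdot\bY,\qquad|\bY|\le2|\bX|/D_2,\label{slow}\\
\partial_tP&=\nabla^2\big(\mu^2\nu-\mu^3/3\big)+\nabla\cdot[(\nu-\mu)\bX].\label{fast}
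\end{align}
The composition therefore diffuses with coefficient $\mu$, up to a correction controlled by $\bX$. To avoid the singular point $\phi_*$ we will often replace $\mu$ by
\begin{equation}
\tilde\mu=\mu-\frac{\mu^2}{2D_2},\qquad\text{for which}\quad
\frac\mu2\le\tilde\mu\le\mu,\quad|\nabla\tilde\mu|\le\frac{|\bX|}{D_2}.
\label{tilde}
\end{equation}

Our aim is now to bound $\bX$ in terms of the number of vacancies alone, however steep the composition profile may be. Let $E(\phi)$ be a convex $C^2$ function which vanishes near $v=0$, with partial derivatives $E_a$. Then, in distributions,
\begin{equation}
\partial_tE\le\nabla\cdot\sum_aE_a\bF_a-\sum_a\nabla E_a\cdot\bF_a .
\label{convex}
\end{equation}
To see this, as in Ref.~\cite{AL}, start from $E(t)-E(t-\lambda)\le\sum_aE_a(t)[\phi_a(t)-\phi_a(t-\lambda)]$. Multiply by a non-negative test function, divide by $\lambda$ and use Eq.~(\ref{pde}). The limit $\lambda\to0$ can be taken because $E_a\in L^2_tH^1_\loc$ and the time averages of $\bF_a$ converge in $L^2_\loc$.

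We build $E$ from the positive parts of the affine functions $Q_z$. This device is borrowed from hyperbolic systems of the Temple class~\cite{Temple,JPP}; a general discussion of entropies for cross diffusion is given in Ref.~\cite{CJZ}. Let $G(0)=G'(0)=0$, with $G''\ge0$ smooth and compactly supported in $(0,D_2)$, and set
\begin{equation}
E=\int_0^{D_2}G''(z)\max(Q_z,0)\,dz=\int_0^\mu G''(z)\,Q_z\,dz .
\end{equation}
This function is convex, vanishes near $v=0$, and is smooth, since it is affine near $\phi_*$. By Eq.~(\ref{sP}), $\partial_tQ_z=\nabla\cdot[\nu\bX+(\mu-z)\nabla P]$. With $G$ and its derivatives evaluated at $\mu$, the two sums in Eq.~(\ref{convex}) are therefore
\begin{align*}
\sum_a\nabla E_a\cdot\bF_a&=\nu G''\,\nabla\mu\cdot\bX\ge G''|\bX|^2,\\
\sum_aE_a\bF_a&=\nu G'\bX+G\nabla P=\nabla\Gamma+(\nu-\mu)G'\bX,
\end{align*}
where $\Gamma=\int_0^\mu(P-z^2)G'(z)\,dz$. It follows that
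\begin{equation}
\partial_tE+G''|\bX|^2\le\nabla^2\Gamma+\nabla\cdot[(\nu-\mu)G'\bX],\qquad
0\le E\le\nu G,\quad0\le\Gamma\le PG .
\label{entropy}
\end{equation}
Unlike the Boltzmann entropy, $E$ is insensitive to the mixing of the species, since its dissipation involves only $\bX$.

We now fix the exponents
\begin{equation}
r=1+\frac1{d+2},\qquad q=\frac2{3-r}>1,
\end{equation}
and let $G''$ increase to $r(r-1)z^{r-2}$ on $(0,D_2)$. Nothing is lost at the end points. The field $\bX$ vanishes where $\mu=0$, and where $\mu=D_2$ we have $\phi_1=0$, so that $\bX=0$ almost everywhere by Eq.~(\ref{X}). Hence Eq.~(\ref{entropy}) holds with $G=\mu^r$. We multiply it by $\alpha(t)\zeta(\bx)^2$, where $\zeta$ is a cutoff and $\alpha$ is non-decreasing with $\alpha(0)=0$. Absorbing the term linear in $\bX$ by Young's inequality gives
\begin{equation}
\int_0^T\!\!\int\alpha\zeta^2\mu^{r-2}|\bX|^2\le
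C\int_0^T\!\!\int\mu^r\Big[\dot\alpha\zeta^2+\alpha\big(|\nabla\zeta|^2+|\zeta\nabla^2\zeta|\big)\Big].
\label{cacc}
\end{equation}

The initial vacancies may be concentrated in a thin gap, so only their total number can be assumed to be of order $\epsilon$. We therefore convert Eq.~(\ref{cacc}) into a bound in terms of
\[
\mathcal N=\sup_{t\le T}\int_{B_3(\bx_0)}\mu\,d\bx,\qquad T\le1,
\]
in the spirit of the scalar theory~\cite{Nash,BG}. Let $0\le\chi\le1$ be a smooth cutoff supported in $B_3(\bx_0)$ and equal to one on $B_2(\bx_0)$. For a large integer $k$ define
\[
Z(t)=\int\mu^r\chi^{2k-2},\qquad H(t)=Z(t)+\int\mu^{r-2}|\bX|^2\chi^{2k}.
\]
Taking $\alpha=t^{1/2}$ and $\zeta=\chi^k$ in Eq.~(\ref{cacc}) gives $\int_0^Tt^{1/2}H\,dt\le C\int_0^Tt^{-1/2}Z\,dt<\infty$.

The function $u=\tilde\mu^{r/2}\chi^k$ satisfies $\int|\nabla u|^2\le CH$. The Gagliardo--Nirenberg inequality then yields
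\[
\int u^{2+4/(dr)}\le C\Big(\int u^{2/r}\Big)^{2/d}\int|\nabla u|^2\le C\mathcal N^{2/d}H .
\]
Define $\vartheta\in(0,1)$ by $r=1-\vartheta+\vartheta(r+2/d)$. Since $\vartheta(r+2/d)<r$, we may choose $k$ so that $1-1/k\ge\vartheta(r+2/d)/r$. H\"older's inequality now gives
\[
Z\le C\mathcal N^{1-\vartheta}\Big(\int u^{2+4/(dr)}\Big)^\vartheta\le C\mathcal N^{r(1-\vartheta)}H^\vartheta .
\]
With our value of $r$ this reads $t^{-1/2}Z\le C(t^{1/2}H)^\vartheta[\mathcal N^rt^{-(d+1)/(d+2)}]^{1-\vartheta}$. The last power of $t$ is integrable, so Young's inequality shows that $\int_0^Tt^{1/2}H\,dt\le C\mathcal N^r$.

A further application of H\"older's inequality, on $B_2(\bx_0)\times(0,T)$, gives
\[
\iint|\bX|^q\le\Big(\iint t^{1/2}\mu^{r-2}|\bX|^2\Big)^{q/2}
\Big(\iint t^{-1/(4-2r)}\mu\Big)^{1-q/2}\le C\mathcal N^q ,
\]
where we used $4-2r>1$. Together with the Poincar\'e inequality for $\tilde\mu$, this proves that
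\begin{equation}
\|\mu\|_{L^q(B_2(\bx_0)\times(0,T))}+\|\bX\|_{L^q(B_2(\bx_0)\times(0,T))}\le C\mathcal N ,
\label{key}
\end{equation}
with $C$ independent of $\bx_0$ and $T$. Although the equations are nonlinear, this estimate is linear in the number of vacancies.

\section{Diffusion of the vacancies}
\label{s:vac}

We now consider a sequence of solutions satisfying the conditions (\ref{hyp}). The first step is to show that vacancies remain scarce, even though far from the origin the container may be empty. Let
\[
M(T)=\sup_{t\le T}\,\sup_{\bx_0}\,e^{-|\bx_0|}\int_{B_1(\bx_0)\cap B_\Lambda}v(\bx,t)\,d\bx .
\]
Centers with $|\bx_0|>\Lambda-3$ contribute at most $C\epsilon$. For the others we test Eq.~(\ref{fast}) with a cutoff supported in $B_2(\bx_0)$ and use Eq.~(\ref{key}), in which $\mathcal N\le Ce^{|\bx_0|}M(T)$. The result is
\[
M(T)\le C\big[M(0)+\epsilon+T^{1-1/q}M(T)\big].
\]
The last term can be absorbed for a fixed small $T$. Repeating the argument a fixed number of times gives $M(1)\le C\epsilon$. Hence, for $|\bx_0|\le\Lambda-3$,
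\begin{equation}
\|\mu\|_{L^q(B_2(\bx_0)\times(0,1))}+\|\bX\|_{L^q(B_2(\bx_0)\times(0,1))}\le C\epsilon\,e^{|\bx_0|}.
\label{small}
\end{equation}
In particular $c_\epsilon=\tilde\mu/\epsilon$ is bounded in $L^q_tW^{1,q}_\loc$.

Next we show that mixing is confined to a thin layer. On a fixed box, and for $p\ge1$, integration in $x$ gives the trace inequality
\begin{equation}
\sup_x\int|u|^p\,d\by\le C\int\big(|u|^p+|u|^{p-1}|\partial_xu|\big)\,d\bx .
\label{trace}
\end{equation}
With $p=1$ and $u=\tilde\mu$, it shows that the space-time integral of $\mu$ over $K\cap\{|x|<\lambda\}$ is at most $C\epsilon\lambda$. We test Eq.~(\ref{slow}) with a fixed non-negative cutoff, multiplied by a function which rises from 0 to 1 on $\lambda/2<x<\lambda$. For $\lambda\le1$ both terms on the right contribute at most $C\epsilon/\lambda$. The same holds for the mirror image of this test function. Since $\phi_1-\Theta$ has a definite sign on each side, condition (\ref{h3}) and the choice $\lambda=L\sqrt\epsilon$ give
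\begin{equation}
\limsup_{\epsilon\to0}\,\sup_{t\le1}\frac1{\sqrt\epsilon}
\int_{K\cap\{|x|>L\sqrt\epsilon\}}|\phi_1-\Theta|\,d\bx\le\frac CL .
\label{tail}
\end{equation}
Thus $\phi_1\to\Theta$ and $\mu\to0$ locally in measure. Consequently $\nu=s-\mu$ tends to the function $D(x)$ which equals $D_1$ for $x<0$ and $D_2$ for $x>0$.

We can now pass to the limit in Eq.~(\ref{fast}). The ratio $P/\tilde\mu$ is bounded and tends to $D$ in measure, so $P/\epsilon-Dc_\epsilon\to0$ in $L^1(K\times(0,1))$. The functions $Dc_\epsilon$ are bounded in $L^1_tBV_\loc$, so smoothing them in space on a scale $\lambda$ changes them by $O(\lambda)$ in this norm. For fixed $\lambda$, the smoothed functions $P/\epsilon$ are bounded and equicontinuous, by Eqs.~(\ref{fast}) and (\ref{small}). Along a subsequence, therefore, $c_\epsilon\to c$ strongly in $L^p(K\times(0,1))$ for every $p<q$, and $\nabla c_\epsilon\to\nabla c$ weakly in $L^q$.

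After division by $\epsilon$, the first term on the right of Eq.~(\ref{fast}) disappears, because $\mu^2/\epsilon\to0$ in $L^1$. In the second term,
\[
\frac{(\nu-\mu)\bX}{\epsilon}=\frac{(\nu-\mu)^2}{1-\mu/D_2}\,\nabla c_\epsilon
\qquad\text{where }\mu\le D_2/2,
\]
and the prefactor tends boundedly to $D^2$ in measure. The set $\{\mu>D_2/2\}$ has vanishing measure, and so does not contribute, by Eq.~(\ref{small}). We arrive at the weak form of the linear problem
\begin{equation}
D\,\partial_tc=\nabla\cdot(D^2\nabla c),\qquad Dc\big|_{t=0}=D_1D_2\,\sigma .
\label{outer}
\end{equation}

By Eq.~(\ref{small}), $c$ and $\nabla c$ are integrable in space-time with the weight $\varphi=\exp(-2\sqrt{1+|\bx|^2})$. The solution is unique in this class. To prove this, extend the difference of two solutions by zero to $t<0$, and smooth it in $\by$ and $t$. The result $n$ is again a solution, since $D$ depends only on $x$. The equation shows that $D^2\partial_xn$ is absolutely continuous in $x$, so $n$ is locally Lipschitz. We may thus test with $\varphi$ times a smooth approximation of $\operatorname{sgn}n$, and obtain
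\[
\frac{d}{dt}\int D|n|\varphi\le\int D^2|n|\nabla^2\varphi\le C\int D|n|\varphi .
\]
There is no term from the plane $x=0$, because $\partial_x\varphi$ vanishes there. Hence $n=0$, and it follows that the whole sequence $c_\epsilon$ converges.

The function $c$ is continuous and positive for $0<t<1$. Here we use Moser's theorem~\cite{Moser}: non-negative weak solutions of a uniformly parabolic equation in divergence form, with bounded measurable coefficients, satisfy the Harnack inequality and local H\"older estimates. In particular, a solution which vanishes at one point vanishes at all earlier times. Equation (\ref{outer}) takes this form in the coordinate $D(x)x$. The theorem applies to $c$ smoothed in $\by$ and $t$, and its conclusions survive when the smoothing is removed. Positivity follows because $\sigma\neq0$.

Finally, we need the convergence to hold inside the mixing layer. Fix $p\in(1,q)$. Equation (\ref{trace}), applied to $c_\epsilon-c$, shows that this difference tends to zero in $L^p(d\by\,dt)$, uniformly in $x$ on bounded sets. Also $c(x,\cdot,\cdot)$ depends continuously on $x$ in this norm, since $\partial_xc\in L^p$. As $0\le\mu/\epsilon-c_\epsilon\le c_\epsilon\min(1,C\epsilon c_\epsilon)$, we may replace $c_\epsilon$ by $\mu/\epsilon$. For every $L$, then,
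\begin{equation}
\sup_{|x|\le L\sqrt\epsilon}\int_0^1\!\!\int_{|\by|\le L}
\Big|\frac{\mu(x,\by,t)}\epsilon-c(0,\by,t)\Big|^p\,d\by\,dt\to0 .
\label{layer}
\end{equation}

We conclude that the vacancies obey the linear equation (\ref{outer}), with $v/\epsilon\to Dc/(D_1D_2)$. Their density jumps by a factor $D_1/D_2$ across the layer, whereas the eigenvalue $\mu$ is asymptotically constant across it. This is the input needed to find the concentration profile.

\section{Diffusion of two drops: profile and growth of the barrier}
\label{s:two}

The accumulated exposure of the interface to vacancies defines a local clock, and a corresponding width:
\begin{equation}
\tau(\by,t)=\int_0^tc(0,\by,t')\,dt',\qquad w^2=2\epsilon\tau .
\label{clock}
\end{equation}
By the trace inequality, $\tau$ is locally integrable in $\by$. We magnify the solution about a point of the interface by setting $f_\epsilon(\bxi,t)=\phi_1((0,\by)+\sqrt\epsilon\,\bxi,t)$. Equation (\ref{slow}) becomes
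\begin{equation}
\partial_tf_\epsilon=\dot\tau\,\nabla_\xi^2f_\epsilon+\nabla_\xi^2\rho_\epsilon+\nabla_\xi\cdot\mathbf j_\epsilon,
\qquad\rho_\epsilon=\Big(\frac\mu\epsilon-\dot\tau\Big)f_\epsilon,\quad
\mathbf j_\epsilon=\frac{\bY}{\sqrt\epsilon},
\label{inner}
\end{equation}
where $\dot\tau=c(0,\by,t)$ does not depend on $\bxi$.

Consider bounded sets of $(\by,\bxi)$, with $0<t<1$. Equation (\ref{layer}) and the continuity of translations in $L^p$ show that $\rho_\epsilon\to0$ in $L^p$. By Eq.~(\ref{small}),
\[
\int|\mathbf j_\epsilon|^q\,d\by\,d\bxi\,dt\le C\epsilon^{-1/2}\epsilon^{-q/2}\epsilon^q=C\epsilon^{(q-1)/2}\to0 .
\]
Condition (\ref{h3}) gives $f_\epsilon(\cdot,0)\to\Theta$ in $L^1$. After passing to a subsequence, these three limits hold locally in $\bxi$ for almost every fixed $\by$. We fix such a $\by$, with $\tau(\by,1)$ finite.

For any test function $\psi$, Eq.~(\ref{inner}) shows that $\int f_\epsilon\psi\,d\bxi$ is equicontinuous on $[0,1]$. Every weak limit of $f_\epsilon$ is thus a bounded solution of the heat equation in the time $\tau$, starting from $\Theta$. There is only one such solution, so for every $t$
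\begin{equation}
f_\epsilon\rightharpoonup U=\frac12\erfc\Big(\frac{\xi_1}{2\sqrt\tau}\Big).
\label{weak}
\end{equation}

Weak convergence alone would allow the species to interpenetrate in fine unmixed fingers, so we also need strong convergence. On a compact subinterval of $(0,1)$, $\dot\tau$ is bounded above and below, and we use $\tau$ as the time. Recall that the solution of the heat equation with zero initial value and an $L^p$ source, $1<p<\infty$, has first and second derivatives bounded in $L^p$ by the source~\cite{LSU}. Cut off $\rho_\epsilon$ and $\mathbf j_\epsilon$ outside a large ball. The solution generated by the last two terms of Eq.~(\ref{inner}) then tends to zero in $L^p$. Subtracting it from $f_\epsilon$ leaves a solution of the homogeneous heat equation in the ball which is bounded in $L^p$, and such solutions form a locally precompact family. Hence $f_\epsilon\to U$ in $L^1_\loc$.

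Since $0\le f_\epsilon\le1$, we may integrate over $\by$ by dominated convergence. The transverse shift of order $\sqrt\epsilon$ in the definition of $f_\epsilon$ is removed by the continuity of translations in $L^1$. The region $|\xi_1|>L$ is controlled by Eq.~(\ref{tail}), in which we let $L\to\infty$. The limit does not depend on the subsequence, and we have proved the following.

{\it For every sequence of weak solutions satisfying (\ref{hyp}), and every compact $K$,}
\begin{equation}
\int_0^1\!\!\int_K\Big|\phi_1-\frac12\erfc\Big(\frac x{\sqrt2\,w(\by,t)}\Big)\Big|\,d\bx\,dt=o(\sqrt\epsilon),
\label{main}
\end{equation}
{\it where $w$ is given by Eqs.~(\ref{outer}) and (\ref{clock}). Moreover, at every time $t\le1$ and for every continuous $\psi$ of compact support,}
\begin{equation}
\int_{x>0}\psi\,\phi_1\,d\bx=\frac1{\sqrt{2\pi}}\int\psi(0,\by)\,w(\by,t)\,d\by+o(\sqrt\epsilon).
\label{mass}
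\end{equation}
{\it Both statements hold for $\phi_2$, with $x$ replaced by $-x$.}

Equation (\ref{mass}) follows from Eqs.~(\ref{weak}) and (\ref{tail}), since $\int_0^\infty U\,d\xi_1=\sqrt{\tau/\pi}$. The statement for $\phi_2$ follows from $\int_Kv=O(\epsilon)$. As $w$ is of order $\sqrt\epsilon$, the errors are small compared with the amount of material that has mixed.

We now return to the two drops of Sec.~\ref{s:model}. Conditions (\ref{h1}) and (\ref{h3}) hold because $\delta_a\le\epsilon$ and the empty region lies within $|x|\le\epsilon(1+|\bx|^2)$. Any sequence with $\epsilon\to0$ has a subsequence along which $g/\epsilon$, $\delta_a/\epsilon$ and $\kappa/\epsilon$ converge. Along it (\ref{h2}) holds, with $\sigma$ the limit of
\begin{equation}
\epsilon^{-1}\big[h(\by)\,\delta(x)+\delta_1\Theta+\delta_2(1-\Theta)\big].
\label{datum}
\end{equation}
This limit is not zero, by Eq.~(\ref{eps}).

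For the datum (\ref{datum}), Eq.~(\ref{outer}) can be solved in closed form. On the side of drop $a$ put $\eta=|x|/\sqrt{D_a}$. The equation becomes $\partial_tc=\partial_\eta^2c+D_a\nabla_y^2c$. At $\eta=0$ the two values of $c$ must agree, and $\sum_aD_a^{3/2}\partial_\eta c$ must vanish. We introduce
\[
S_n=D_1^{n/2}+D_2^{n/2},\qquad
I_0=\erfc\frac\eta{2\sqrt t},\qquad I_{-1}=-\partial_\eta I_0,\qquad I_1=\int_\eta^\infty I_0\,d\eta',
\]
and $\bar\delta=(\delta_1\sqrt{D_1}+\delta_2\sqrt{D_2})/S_3$. The solution is
\begin{equation}
\frac{\epsilon c}{D_1D_2}=\frac{h+\kappa D_at}{S_3}\,I_{-1}
+\frac\kappa{2S_3}\Big(\frac{S_5}{S_3}-D_a\Big)I_1
+\frac{\delta_a}{D_a}(1-I_0)+\bar\delta\,I_0 .
\label{explicit}
\end{equation}
Indeed, each term satisfies the equation on its own side. At $\eta=0$ the functions $I_{-1},I_0,I_1$ take the values $1/\sqrt{\pi t}$, $1$, $2\sqrt{t/\pi}$, and their slopes are $0$, $-1/\sqrt{\pi t}$, $-1$. Both matching conditions follow by substitution. The initial condition holds because $\int_0^\infty I_{-1}\,d\eta=1$, and the function lies in the uniqueness class of Sec.~\ref{s:vac}.

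Setting $\eta=0$ and integrating in time, we obtain the growth law of the barrier:
\begin{equation}
\boxed{\;w^2(\by,t)=\frac{2D_1D_2}{S_3}\left[\frac{2h(\by)}{\sqrt\pi}\,t^{1/2}
+\big(\delta_1\sqrt{D_1}+\delta_2\sqrt{D_2}\big)\,t
+\frac{2\kappa S_5}{3\sqrt\pi\,S_3}\,t^{3/2}\right].\;}
\label{law}
\end{equation}
It has the same form in physical units. Using the actual ratios $g/\epsilon$, $\delta_a/\epsilon$, $\kappa/\epsilon$ in place of their limits changes $w$ by only $o(\sqrt\epsilon)$. Since the sequence was arbitrary, {\it Eqs.~(\ref{main}) and (\ref{mass}) hold for two drops with the width (\ref{law}), uniformly in their parameters and in the choice of weak solution.} The container need only include the ball of radius $\ell\ln(1/\epsilon)$ about the origin.

Several consequences can be read off. For two flat, saturated drops,
\begin{equation}
w=2\Big(\frac{D_1D_2\,g}{D_1^{3/2}+D_2^{3/2}}\Big)^{1/2}\Big(\frac t\pi\Big)^{1/4},\qquad t\gg g^2/D_1 .
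\label{quarter}
\end{equation}
The growth is subdiffusive because the vacancies from the gap escape into the drops, leaving fewer and fewer at the interface. Any uniform residual density of vacancies eventually restores the exponent $1/2$, although with a small coefficient.

For round, saturated drops, vacancies also arrive from the sides, and $w$ crosses over from $t^{1/4}$ to $t^{3/4}$. When $g\kappa\ll1$, the apparent diffusivity on the axis, $w^2/2t$, is smallest at
\begin{equation}
t_*=\frac{3gS_3}{\kappa S_5},\qquad\text{where}\quad
\frac{w^2}{2t_*}=\frac{4D_1D_2}{S_3}\Big(\frac{g\kappa S_5}{3\pi S_3}\Big)^{1/2}.
\label{best}
\end{equation}
For two discs of radius $R$ with a common diffusion constant, this is a fraction $(8g/3\pi R)^{1/2}$ of the Fickean value.

The general result (\ref{main}) also yields every exponent between $1/4$ and $1/2$. Suppose that two flat drops have an initial vacancy density asymptotic to a multiple of $|x|^{-\beta}$, with $0<\beta<1$. Then $\epsilon\propto\ell^{-\beta}$ and $\sigma\propto|x|^{-\beta}$. Scaling and uniqueness for Eq.~(\ref{outer}) give $c(0,t)\propto t^{-\beta/2}$, and so $w\propto t^{1/2-\beta/4}$.

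\section{Away from saturation: absence of a barrier}
\label{s:no}

It remains to decide whether a barrier can form when vacancies are not scarce. We measure mixing by the overlap $\int_0^1\int_{B_L}\phi_1\phi_2$, with $L$ fixed, and make no assumption about the geometry. Suppose that $\phi^n$ is a sequence of weak solutions on $B_L\times(0,1)$ whose overlap tends to zero, although for some $\gamma>0$
\begin{equation}
\int_{B_L}\phi_1(\bx,0)\,d\bx\ge\gamma,\qquad
\int_{B_L}\phi_2(\bx,0)\,d\bx\ge\gamma,\qquad
\int_{B_L}v(\bx,0)\,d\bx\ge\gamma .
\label{present}
\end{equation}
We will show that this leads to a contradiction.

We first collect bounds which are uniform in $n$, on $K\times(0,1)$ with $K\subset B_L$. In Eq.~(\ref{cacc}) we take $\alpha=\min(1,t/t_0)$ and let $t_0\to0$. Since $\mu$ is bounded, this gives $\iint\mu^{r-2}|\bX|^2\le C$. Next we apply Eq.~(\ref{convex}) to $E=\mathcal L_+^3$, where $\mathcal L$ is either $v-\lambda$ or $v-\lambda(1+\phi_1)$, and $\lambda>0$. By Eq.~(\ref{flux}), the flux of $\mathcal L$ is $\mu\nabla\mathcal L+O(|\bX|)$, and $\mu\ge D_2\lambda$ wherever $\mathcal L>0$. Testing with $\alpha\zeta^2$ and using Young's inequality, we find $\iint\mathcal L_+|\nabla\mathcal L|^2\le C_\lambda$. Both choices of $\mathcal L$ exceed $\lambda$ where $v>3\lambda$, and together they determine $\phi$. After renaming $\lambda$, we have
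\begin{equation}
\iint_{\{v\le\lambda\}}|\bX|^2\le C\lambda^{2-r},\qquad
\iint_{\{v>\lambda\}}|\nabla\phi|^2\le C_\lambda .
\label{two}
\end{equation}

Equations (\ref{slow}) and (\ref{fast}) now bound $\partial_t\phi^n$ in $L^2_tH^{-2}_\loc$. A subsequence therefore converges weakly at every time, and strongly in $L^2_tH^{-1}_\loc$, to a weakly continuous limit $\phi$ which satisfies (\ref{present}). Let $\chi(v)$ be smooth and vanish near zero. By Eq.~(\ref{two}), $\chi(v^n)$ and $\chi(v^n)\phi^n$ are bounded in $L^2_tH^1_\loc$, so their products with $\phi^n-\phi$ tend weakly to zero. Hence $\iint\chi(v^n)|\phi^n-\phi|^2\to0$, and by approximation
\[
\iint v^n|\phi^n-\phi|^2\to0 .
\]
In particular $\iint v^n(v^n-v)\to0$, so that $v^n\to v$ in $L^2$. It follows that $\phi^n\to\phi$ in measure on $\{v>0\}$, and that $\phi_1\phi_2=0$ there.

Let us check that the limit is a weak solution. The second bound in (\ref{two}) defines $\nabla\phi$ on $\{v>0\}$, and the first shows that $\tilde\mu\in L^2_tH^1_\loc$. Where $v$ is small and positive only one species is present, so $\mu$ equals $D_2v$ or $D_1v$, and $|\nabla\phi|\le C|\nabla\tilde\mu|$. Thus $\nabla\phi$ is square integrable on the part of $K\times(0,1)$ where $v>0$. Removing a cutoff near $v=0$ then gives $v,v\phi_a\in L^2_tH^1_\loc$.

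To treat the fluxes, choose a smooth function $\hat\mu(\phi)$ which agrees with $\mu$ near $v=0$. We write $\bF_a=\nabla(\hat\mu\phi_a)+\sum_b\omega_{ab}(\phi)\nabla\phi_b$, with $\omega_{ab}$ smooth. The first term converges in distributions. We split the second by a smooth cutoff at $v\approx\lambda$. The part with small $v$ is bounded by $C|\bX|$, according to Eqs.~(\ref{X}) and (\ref{flux}), and so is uniformly small by Eq.~(\ref{two}). The other part is the product of a strongly and a weakly convergent sequence in $L^2$. Letting $n\to\infty$ and then $\lambda\to0$, we see that $\phi$ satisfies Eq.~(\ref{pde}).

Because the limit is segregated, the cross terms $\phi_1\nabla\phi_2$ and $\phi_2\nabla\phi_1$ vanish almost everywhere, and $\bF_a=D_a\nabla\phi_a$. Adding the two equations gives $\partial_tv=\nabla\cdot(\tilde D\nabla v)$, where $\tilde D=D_1$ on $\{\phi_1>0\}$ and $\tilde D=D_2$ elsewhere. By Moser's theorem and (\ref{present}), $v$ is continuous and positive throughout $B_L\times(0,1)$. Each $\phi_a$ is then locally in $L^2_tH^1$ and solves the ordinary heat equation. By (\ref{present}) and the strong maximum principle both are positive everywhere, which contradicts $\phi_1\phi_2=0$.

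We have thus shown that {\it for each $\gamma>0$ there is a $\gamma'>0$, depending only on $\gamma$, $L$, $d$ and the $D_a$, such that every weak solution obeying (\ref{present}) satisfies}
\begin{equation}
\int_0^1\!\!\int_{B_L}\phi_1\phi_2\,d\bx\,dt\ge\gamma' .
\label{nobarrier}
\end{equation}

Consider again two drops, each of which initially has at least a fixed amount of material in $B_L$. Under Fick's law their overlap would be bounded below. If the parameter (\ref{eps}) is bounded away from zero, then so is one of its four terms, and hence so is the vacant volume in $B_L$. Equation (\ref{nobarrier}) then applies. If instead $\epsilon\to0$, the overlap is $O(\sqrt\epsilon)$ by Eq.~(\ref{main}). In summary, {\it the overlap of the two drops vanishes on the Fickean scale if and only if $\epsilon\to0$}. In physical units, the barrier exists precisely when
\begin{equation}
\delta_1,\delta_2\ll1\qquad\text{and}\qquad g\ll\sqrt{D_1t}\ll1/\kappa .
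\label{window}
\end{equation}

\section{Conclusion}
\label{s:concl}

Competition for space is a natural explanation for the slow mixing of dense species, and the equations of Ref.~\cite{FM} express it in a simple form. In Ref.~\cite{Fanelli} they were said to produce a dynamical barrier on the strength of a two-parameter fit. We have proved that they do produce one within their physical range, and that the conditions (\ref{window}) are necessary and sufficient. The profile is given by Eq.~(\ref{main}) and the width by Eq.~(\ref{law}), for any ratio of the diffusion constants and in any dimension. The mechanism is that the smaller eigenvalue of the diffusion matrix becomes uniform across the interface, where it sets the rate of mixing.

Our results concern the continuum equations, and so do not include correlations at finite carrying capacity. The proofs use compactness, and give neither a rate of convergence in Eq.~(\ref{main}) nor a numerical value for $\gamma'$. We have not reanalyzed the ink data. We note, however, that in Ref.~\cite{Fanelli} the drops took about a third of the observation time to meet. This suggests that $g/\ell$ was not small, and that the sharp interface seen there may involve effects other than exclusion.

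The law (\ref{law}) allows a more demanding test of the model, since it contains only the initial geometry, the initial concentrations and the single-drop diffusion constants. For flat, saturated drops it predicts that the interface broadens as $g^{1/2}t^{1/4}$. It also predicts a symmetric profile, with equal amounts of the two species crossing to leading order, however different their diffusion constants are. Independent Fickean diffusion has neither property, and both could be checked by measuring concentrations across the interface.

\end{document}
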